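\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theointro}{Theorem}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\para}[1]{\par\medskip\refstepcounter{theorem}\noindent\textbf{\thetheorem\ #1.}}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bR}{\overline{\mathcal{R}}}
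\newcommand{\cS}{\mathcal{S}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\too}{\longrightarrow}
\newcommand{\isomto}{\xrightarrow{\ \sim\ }}

\title{Flat group schemes over infinitesimal thickenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Romagny and Tossici showed that Weil restriction identifies smooth affine group schemes over the dual numbers with extensions of a group by its Lie algebra. They asked for a version covering non-affine groups, non-smooth groups and other thickenings. We prove such a version for all flat, locally finitely presented group schemes and all square-zero extensions of rings $A'\to A'/J$. The equivalence is exact, and is obtained by taking points with values in a suitable sheaf of rings. For smooth groups over Artin rings one can use Weil restriction or the Greenberg functor. For non-smooth groups of bounded multiplicity over an Artin local ring of residue characteristic $p$, the sheaf of rings can be chosen to be a scheme if and only if $J\cap pA'=0$. In that case the functor is an ordinary Weil restriction, taken after a finite base change. By contrast, derived Weil restriction does not classify finite flat group schemes over the dual numbers.
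\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Our standing data are two surjections of commutative rings $A'\to A\to k$. We put $J=\ker(A'\to A)$ and $\fm=\ker(A'\to k)$, and we assume that $\fm$ is a nil ideal with $\fm J=0$. Thus $J$ is a $k$-module. This covers every square-zero extension (take $k=A$), for instance the dual numbers $k[I]=k\oplus I\to k$. It also covers every small extension of Artin local rings, with $k$ the residue field. Sheaves are fppf sheaves on the category of $k$-algebras, and surjectivity of a map of sheaves is meant locally. The sheaf $R\mapsto R$ is denoted by $\OO$, and ``lfp'' stands for ``locally of finite presentation''.

\subsection{Motivation, results and outline}

\para{Motivation}
Let $I$ be a finite free $k$-module and $h:\Spec k[I]\to\Spec k$ the projection. A smooth $k[I]$-group scheme $\sG$ with special fibre $G$ gives an extension
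\[
1\too\Lie(G,I)\too h_*\sG\too G\too 1 .
\]
Romagny and Tossici \cite{RT19} proved that this construction is an equivalence of categories, thereby refining a bijection between isomorphism classes that follows from Illusie's work \cite{Il72}. Their theorem applies to affine, differentially flat groups which are \emph{rigid}, that is, trivial as deformations of schemes. In \cite[\S1.1]{RT19} they propose to extend it to non-affine groups, to non-smooth groups, and to thicker bases such as truncated discrete valuation rings. They suggest derived Weil restriction or a derived Greenberg functor as the tool.

Two difficulties appear. Over a thicker base, the kernel of $h_*\sG\to G$ is not determined by $G$. For a non-smooth group, the map $h_*\sG\to G$ need not be surjective: it is trivial for the group $x^p=\eps x$ of \cite[\S3.3]{RT19}. We deal with the first difficulty by describing the kernel in terms of the reduction of $\sG$ modulo $J$. We deal with the second by enlarging the ring in which points are taken.

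\para{Results}\label{results}
A \emph{realization} is a sheaf of commutative $A'$-algebras $\cR$ with a surjective morphism of $A'$-algebras $\rho:\cR\to\OO$, whose kernel $\cN$ satisfies:
\begin{itemize}
\item[(R1)] $1+\cN\subset\cR^\times$;
\item[(R2)] $J\cN=0$;
\item[(R3)] the map $J\otimes_k\OO\to\cR$, $j\otimes\rho(r)\mapsto jr$, is injective.
\end{itemize}
We call it \emph{nil} if the sections of $\cN$ are nilpotent. An $A'$-scheme $X$ has a sheaf of points $X(\cR)$, with a projection $\pi:X(\cR)\to X_k$. We say that $X$ is \emph{$\cR$-rigid} if $\pi$ is surjective. Weil restriction and the Greenberg functor both arise from nil realizations (Subsection~\ref{ss:examples}). In particular, a \emph{Weil realization} is a nil realization of the form $B\otimes_k\OO$, and for it $X(\cR)=\Res_{B/k}X_B$.

Put $\bR=\cR/J\cR$. By (R2) the sheaf $\cN$ is an $\bR$-module, and we form the $A$-algebra
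\[
\cD=\bR\oplus\cN,\qquad (r,n)(r',n')=(rr',\,rn'+r'n+nn').
\]
It contains $\bR$, and has two retractions onto it, $s(r,n)=r$ and $t(r,n)=r+\bar n$. For a group scheme $H$ over $A$ we set
\[
L(H)=\ker\big(s:H(\cD)\to H(\bR)\big),\qquad \partial=t|_{L(H)}:L(H)\to H(\bR),
\]
so that $H(\cD)=L(H)\rtimes H(\bR)$. An \emph{$\cR$-extension} consists of a flat $A$-group scheme $H$, an exact sequence of sheaves of groups
\[
1\too L(H)\stackrel{\iota}{\too}E\stackrel{\pi}{\too}H_k\too 1,
\]
and a homomorphism $\varphi:E\to H(\bR)$ over $H_k$, subject to:
\begin{itemize}
\item[(E1)] $\varphi\circ\iota=\partial$;
\item[(E2)] $e\,\iota(l)\,e^{-1}=\iota\big(\varphi(e)\,l\,\varphi(e)^{-1}\big)$ for all $e\in E$ and $l\in L(H)$.
\end{itemize}
A morphism is a pair of homomorphisms $H\to H'$, $E\to E'$ compatible with $\iota$ and $\varphi$. Let $\Ext(\cR)$ be the resulting category, and let $\Gr(\cR)$ be the category of flat, $\cR$-rigid $A'$-group schemes. An $\cR$-extension is called smooth, or lfp, if $H$ is so. A short sequence of lfp $\cR$-extensions is exact if it is exact on both $H$ and $E$. An equivalence is \emph{exact} if it preserves and reflects short exact sequences.

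\begin{theointro}[see Section~\ref{s:equivalence}]\label{thm1}
{\rm (1)} For every realization $\cR$, the functor
\[
\Gr(\cR)\too\Ext(\cR),\qquad \sG\longmapsto(\sG_A,\sG(\cR))
\]
is an equivalence. The group $\sG$ is affine, lfp or smooth if and only if $\sG_A$ is.

\smallskip\noindent
{\rm (2)} If $\cR$ is nil, this gives an exact equivalence between all smooth $A'$-group schemes and smooth $\cR$-extensions.

\smallskip\noindent
{\rm (3)} There always exists a realization $\cR$ for which it gives an exact equivalence between all flat lfp $A'$-group schemes and lfp $\cR$-extensions.

\smallskip\noindent
{\rm (4)} Let $A=k$, $A'=k[I]$ and $\cR=k[I]\otimes_k\OO$, where $I$ is any $k$-module. Then the functor is $h_*$, and $\Ext(\cR)$ is the category of extensions of a flat $k$-group scheme $G$ by $\Lie(G,I)$ with the adjoint action. The equivalence commutes with base change, sums and scalar multiples.
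\end{theointro}

The rigid groups of \cite{RT19} are those for which $h_*\sG\to G$ has a global section. Hence (1) and (4) contain the equivalence of \cite{RT19}, and free it from affineness and differential flatness.

The realization in (3) is a very large sheaf. One would rather have a scheme, so that the extensions are extensions of group schemes. Over Artin rings we determine exactly when this is possible. In residue characteristic $0$ all flat lfp groups are smooth and (2) applies, so we consider characteristic $p$. The \emph{multiplicity} of $\sG$ is the multiplicity of the local ring of its geometric special fibre at the unit. It is $1$ for a smooth group, and it is the order of the identity component for a finite group.

\begin{theointro}[see Subsection~\ref{ss:proof2}]\label{thm2}
Let $A'$ be an Artin local ring with residue field $k$ of characteristic $p>0$. The following conditions are equivalent.
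\begin{itemize}
\item[\rm (a)] $J\cap pA'=0$.
\item[\rm (b)] For each $n\ge1$ there is a Weil realization $\cR_n=B_n\otimes_k\OO$, with $B_n$ finite over $k$, such that every flat lfp $A'$-group scheme of multiplicity at most $n$ is $\cR_n$-rigid.
\item[\rm (c)] There is a realization $\cR$, representable by a $k$-scheme, such that $\mu_p$ is $\cR$-rigid.
\end{itemize}
If they hold, one can choose $B_1\subset B_2\subset\cdots$ so that the conclusion of Theorem~\ref{thm1}(3) holds for the Weil realization defined by $\bigcup_n B_n$.
\end{theointro}

Thus, over any equicharacteristic Artin local ring, ordinary Weil restriction after a finite base change classifies all flat groups of bounded multiplicity. Over $k[\eps]$ it suffices to extract a $p$-power root of $\eps$, and we find the smallest possible algebra (Proposition~\ref{prop:dual}). We also exhibit infinitely many non-isomorphic finite flat $k[\eps]$-groups with the same special fibre and the same derived Weil restriction (Proposition~\ref{prop:derived}).

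\para{Comments}
Several ingredients come from elsewhere. The ring $\cD$ is the ring of arrows in the groupoid attached by Drinfeld \cite{Dr21} to the quasi-ideal $\cN\to\bR$. Lau uses the same ring to compare congruence subgroups \cite[\S4.7]{La25}. Conditions (E1) and (E2) are those of a butterfly, in the sense of Noohi \cite{No05}, from $H_k$ to the crossed module $\partial$. It is a standard principle that liftings of a scheme are the splittings of a gerbe; see \cite{Wi11}, and \cite[\S5.3]{Bh26}, \cite[\S4]{Te26} for recent versions with ring stacks. Our proof of Theorem~\ref{thm1}(1) is an explicit form of this principle.

We keep the name \emph{Weil extension} from \cite{RT19} for the quasi-inverse, but we construct it differently. Instead of dividing $h^*E$ by a subgroup, we write down a structure sheaf. This is why no affineness or finiteness is needed, and why $A'$ need not be a $k$-algebra. The main step towards Theorem~\ref{thm2} is Lemma~\ref{lem:puiseux}, which solves inseparable equations with parameters in a finite extension of an Artin ring.

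\para{Further developments}
Our classification advances by one square-zero step at a time: it describes groups over $A'$ by groups over $A$ together with data over $k$. When $J\cap pA'\neq0$, Theorem~\ref{thm2} shows that sheaves which are not schemes are unavoidable in this framework. It does not exclude algebraic descriptions of another kind, for example by Greenberg transforms of classifying stacks. We do not pursue these here.

\para{Outline}
Subsection~\ref{ss:points} collects formal properties of sheaves of points, and Section~\ref{s:real} constructs realizations. Sections~\ref{s:res} and~\ref{s:ext} define the two functors, and Section~\ref{s:equivalence} proves Theorem~\ref{thm1}. Section~\ref{s:artin} proves Theorem~\ref{thm2}. Section~\ref{s:two} makes the results explicit over $k[\eps]$ and $W_2(k)$.

\subsection{Points with values in a sheaf of rings}\label{ss:points}

Let $\cS$ be a sheaf of $A'$-algebras with a morphism $\cS\to\OO$. We call it \emph{local} if every section with invertible image in $\OO$ is invertible. A realization is local by (R1). Quotients over $\OO$ and fibre products of local sheaves are local. For an $A'$-scheme $X$, let $X(\cS)$ be the sheaf associated with $R\mapsto X(\cS(R))$, and let $\pi:X(\cS)\to X(\OO)=X_k$ be the projection. The functor $X\mapsto X(\cS)$ commutes with fibre products. If $X$ is affine, no sheafification is needed.

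\begin{lemma}\label{lem:points}
Let $X$ be an $A'$-scheme, and let $\cS,\cS_0,\cS_1,\cS_2$ be local.
\begin{itemize}
\item[\rm (1)] For $U\subset X$ open, $U(\cS)=\pi^{-1}(U_k)$.
\item[\rm (2)] For morphisms $\cS_1\to\cS_0\leftarrow\cS_2$ over $\OO$, we have $X(\cS_1\times_{\cS_0}\cS_2)=X(\cS_1)\times_{X(\cS_0)}X(\cS_2)$.
\item[\rm (3)] If $\cS$ is an affine $k$-scheme, then $X(\cS)$ is a scheme, affine over $X_k$. It is lfp over $k$ if $\cS$ and $X$ are lfp.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $x\in X(\cS(R))$ have its image in $U(R)$. The open set $x^{-1}(U)$ contains the image of $\Spec R$. So it contains principal open sets $D(f_i)$ such that the images $\bar f_i\in R$ generate the unit ideal. As $f_i$ is invertible in $\cS(R[1/\bar f_i])$, the point $x$ lies in $U(\cS)$ over $R[1/\bar f_i]$.

By (1), the other assertions reduce to the case of an affine $X$. Then (2) is clear, and (3) holds because the equations of $X$ cut out $X(\cS)$ in a power of $\cS$.
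\end{proof}

Since $\fm$ is nil, the schemes $X$, $X_A$, $X_k$ have the same topological space. We identify their open subsets.

\section{Realizations}\label{s:real}

In this section we describe the two classical sources of realizations, and then construct a realization along which points of all flat lfp schemes can be lifted.

\subsection{The realizations of Weil and Greenberg}\label{ss:examples}

\para{Example 1: Weil restriction}
Let $B=k\oplus\fn$ be a $k$-algebra with a nil augmentation ideal $\fn$, and let $A'\to B$ be a ring map compatible with the maps to $k$. Assume that $J\fn=0$, which makes $J\to B$ linear over $k$, and that this linear map is universally injective. Then $B\otimes_k\OO$ is a nil realization; these are the Weil realizations. Here $X(\cR)$ is the Weil restriction $R\mapsto X(B\otimes_kR)$. One may take $B=A'$ if $A'=k[I]$ and $J=I$. One may also take $B=A'$ if $A'$ is an equicharacteristic Artin local ring with a chosen coefficient field $k$.

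\para{Example 2: the Greenberg functor}\label{ex:greenberg}
Let $A'$ be an Artin local ring with perfect residue field $k$ of characteristic $p$, and let $J=kj$ have length one. Every surjection of Artin local rings is a composite of surjections with kernel of length one.

We recall the Greenberg algebra \cite{Gr61,BGA18}. If $p^nA'=0$, it is the tensor product of sheaves $\cA=W_n\otimes_{W_n(k)}A'$. Writing the module $A'$ as $\bigoplus W_{n_i}(k)$ gives $\cA\simeq\bigoplus W_{n_i}$. Hence $\cA$ is an affine space, $\cA(k)=A'$ and $\cA/\fm\cA=\OO$. The scheme $X(\cA)$ is the Greenberg transform of $X$.

Condition (R3) can fail for $\cA$, and a Frobenius twist corrects this. Multiplication by $j$ induces a nonzero homomorphism $\OO\to\cA$. Its kernel is a proper subgroup scheme of $\mathbb G_a$ stable under $\mathbb G_m$, so it is $\alpha_{p^m}$ for some $m\ge0$. For a $k$-algebra $R$, let $R^{[m]}$ be the ring $R$ with structure map $\lambda\mapsto\lambda^{p^{-m}}$. Put
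\[
\cR(R)=\cA(R^{[m]}),\qquad \rho:\cA(R^{[m]})\too R^{[m]}\xrightarrow{\ x\mapsto x^{p^m}\ }R .
\]
Then $\rho$ is a surjection of sheaves of $A'$-algebras. Its kernel is nil and equals the annihilator of $j$. So $\cR$ is a nil realization, and $X(\cR)$ is the twist of the Greenberg transform by an automorphism of $k$.

\subsection{Lifting points}

We say that $\cR$ \emph{lifts} a morphism of $A'$-schemes $Y\to X$ if $Y(\cR)\to X(\cR)\times_{X_k}Y_k$ is surjective. For $X=\Spec A'$ this means that $Y$ is $\cR$-rigid. By Lemma~\ref{lem:points}(1), the condition is local on $X$ and $Y$.

\begin{lemma}\label{lem:smooth}
A nil realization lifts every smooth morphism.
\end{lemma}

\begin{proof}
Assume that $X$ and $Y$ are affine, and let $x\in X(\cR(R))$ and $y\in Y(R)$ be compatible. After replacing $R$ by a cover, the images under $y$ of a finite set of generators of $\cO(Y)$ over $\cO(X)$ lie in $\cR(R)/\cN(R)\subset R$. Then $y$ is a point with values in $\cR(R)/\cN(R)$. By finite presentation it comes from a point above $x$ modulo a finitely generated, hence nilpotent, ideal contained in $\cN(R)$. This point lifts by smoothness.
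\end{proof}

\begin{prop}\label{prop:universal}
There is a realization which lifts every flat morphism between lfp $A'$-schemes.
\end{prop}

\begin{proof}
We use the small object argument. Let $R$ be a $k$-algebra. Call an $A'$-algebra $C$ with a surjection $C\to R$ \emph{good} if $J$ kills the kernel and the resulting map $J\otimes_kR\to JC$ is bijective. Suppose that $C$ is good or that $C=A'$. Let $S$ be a flat $C$-algebra with a surjective $C$-algebra map $S\to R$, of kernel $N$. Then $S^\natural=S/JN$ is good. Indeed $JS=JC\otimes_CS$ by flatness, so
\[
JS/JN=JC\otimes_CR=J\otimes_kR .
\]

Put $C_0(R)=A'[T_r:r\in R]^\natural$, where $T_r\mapsto r$. Given $C_n(R)$, consider the set of all data $\sigma=(f_1,\dots,f_b;x)$ of the following kind: the $f_i$ are polynomials over $C_n(R)$ in finitely many variables $T_1,\dots,T_a$, the algebra $S_\sigma=C_n(R)[T]/(f)$ is flat over $C_n(R)$, and $x\in R^a$ is a common zero of the $f_i$. The tensor product of all the $S_\sigma$ is flat over $C_n(R)$, and the points $x$ map it onto $R$. Set $C_{n+1}(R)=(\bigotimes_\sigma S_\sigma)^\natural$. As flatness is stable under base change, this construction is functorial in $R$.

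The algebra $C(R)=\varinjlim C_n(R)$ is good. Any flat, finitely presented $C(R)$-algebra comes from such an algebra over some $C_n(R)$, by \cite[11.2.6]{EGA4}. Hence each of its $R$-points lifts to a $C(R)$-point. Applied to $C(R)[1/c]$, this shows that any $c\in C(R)$ mapping to $1$ is a unit. So the sheaf $\cR$ associated with $C$ is a realization.

Finally let $Y\to X$ be flat, with $X$ and $Y$ affine and finitely presented. A section of $X(\cR)$ comes locally from a point of $X(C(R))$. It remains to apply the lifting property of $C(R)$ to $Y\times_X\Spec C(R)$.
\end{proof}

\section{Weil restriction along a realization}\label{s:res}

We fix a realization $\cR$ and write $\cJ=J\cR\simeq J\otimes_k\OO$. In this section we define the functor $\Gr(\cR)\to\Ext(\cR)$, and we show how to recover morphisms from their effect on points.

\subsection{The difference of two points}

Consider the morphism of rings
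\[
\delta:\cR\times_\OO\cR\too\cD,\qquad (r_0,r_1)\longmapsto(\bar r_0,\,r_1-r_0).
\]
It satisfies $s\delta(r_0,r_1)=\bar r_0$, $t\delta(r_0,r_1)=\bar r_1$ and $\delta(r,r)=\bar r$. Together with the first projection, it identifies $\cR\times_\OO\cR$ with $\cR\times_{\bR,s}\cD$. All these sheaves are local. By Lemma~\ref{lem:points}(2), for each $A'$-scheme $X$ we get an isomorphism
\begin{equation}\label{eq:diff}
X(\cR)\times_{X_k}X(\cR)\isomto X(\cR)\times_{X_A(\bR),\,s}X_A(\cD),\qquad
(x_0,x_1)\mapsto(x_0,\delta(x_0,x_1)).
\end{equation}
The ``difference'' $\delta(x_0,x_1)$ lies in a sheaf that depends only on $X_A$.

\begin{prop}\label{prop:morphisms}
Let $X,Y$ be $A'$-schemes, with $X$ flat and $\cR$-rigid. Then $g\mapsto(g_A,g(\cR))$ is a bijection from $\Hom_{A'}(X,Y)$ onto the set of pairs of morphisms $f:X_A\to Y_A$, $F:X(\cR)\to Y(\cR)$ such that $\pi F=f_k\pi$ and
\[
\delta(Fx_0,Fx_1)=f(\delta(x_0,x_1))\quad\text{whenever }\pi(x_0)=\pi(x_1).
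\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:points}(1), such pairs can be restricted to open subsets. So we may assume that $X=\Spec S$ and $Y$ are affine. Both sides commute with limits of affine schemes $Y$, so we may take $Y=\mathbb A^1$. The pairs then form a ring $S^\sharp$, and we have maps $S\to S^\sharp\to S/JS$ whose composite is the projection.

A pair with $f=0$ is a morphism $F:X(\cR)\to\cJ$ which is constant on the fibres of $\pi$. Since $\pi$ is surjective, this is the same as a section of $\cJ$ over $X_k$, that is, an element of $J\otimes_{A'}S$. By flatness $J\otimes_{A'}S=JS$. Thus $S\to S^\sharp$ maps $JS$ bijectively onto the kernel of $S^\sharp\to S/JS$, and is therefore bijective.
\end{proof}

\subsection{Extension structure}

For an $\cR$-extension $(H,E)$ we define
\[
\delta_E:E\times_{H_k}E\too H(\cD),\qquad (e,\iota(l)e)\longmapsto l\,\varphi(e).
\]
By (E2) this is a group homomorphism. It determines $\varphi$ and $\iota$, since $\delta_E(e,e)=\varphi(e)$ and $\delta_E(1,\iota(l))=l$. Consequently a pair of homomorphisms $f:H\to H'$, $F:E\to E'$ is a morphism of $\cR$-extensions if and only if
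\begin{equation}\label{eq:mor}
\pi F=f_k\pi\quad\text{and}\quad\delta_{E'}(Fe_0,Fe_1)=f(\delta_E(e_0,e_1)).
\end{equation}

\begin{prop}\label{prop:restriction}
Let $\sG\in\Gr(\cR)$. Then $H=\sG_A$ and $E=\sG(\cR)$ form an $\cR$-extension, functorially in $\sG$, and $\delta_E=\delta$.
\end{prop}

\begin{proof}
Let $\varphi$ be induced by $\cR\to\bR$. The map $\pi$ is surjective by assumption. Taking $x_0=1$ in \eqref{eq:diff}, we see that $x\mapsto\delta(1,x)$ is an isomorphism $\ker\pi\to L(H)$. Let $\iota$ be its inverse. The identity $t\delta(1,x)=\varphi(x)$ is (E1). Since $\delta$ is a group homomorphism and $\delta(e,e)=\varphi(e)$, we have
\[
\delta(1,exe^{-1})=\varphi(e)\,\delta(1,x)\,\varphi(e)^{-1},\qquad \delta(e,xe)=\delta(1,x)\,\varphi(e).
\]
These are (E2) and the equality $\delta_E=\delta$.
\end{proof}

\section{Weil extension}\label{s:ext}

Let $(H,E)$ be an $\cR$-extension and $G=H_k$. We construct an $A'$-group scheme from it. The proof of Proposition~\ref{prop:morphisms} tells us what its functions should be.

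\subsection{The structure sheaf}

For $U\subset H$ open, let $\cO'(U)$ be the set of pairs $(f,F)$, where $f\in\cO_H(U)$ and $F:E\times_GU_k\to\cR$ is a morphism of sheaves such that
\begin{equation}\label{eq:functions}
\delta(F(e_0),F(e_1))=f(\delta_E(e_0,e_1))\quad\text{whenever }\pi(e_0)=\pi(e_1).
\end{equation}
The right-hand side is defined by Lemma~\ref{lem:points}(1). As $\delta$ is a morphism of $A'$-algebras, $\cO'$ is a Zariski sheaf of $A'$-algebras on $H$.

For $z\in U(\cD)$, let $\Delta f(z)\in\cN$ be the second component of $f(z)\in\cD$. Then \eqref{eq:functions} is equivalent to the two conditions
\begin{equation}\label{eq:functions2}
\overline{F(e)}=f(\varphi(e)),\qquad F(\iota(l)e)=F(e)+\Delta f(l\varphi(e)).
\end{equation}

\begin{lemma}\label{lem:cocycle}
For $z\in U(\cD)$ and $l\in L(H)$ we have $\Delta f(lz)=\Delta f(l\,t(z))+\Delta f(z)$.
\end{lemma}

\begin{proof}
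Let $\cD_2=\{(z',z)\in\cD^2:s(z')=t(z)\}$, and define $c:\cD_2\to\cD$ by $c(z',z)=z'+z-t(z)$. The morphism of rings
\[
\cR\times_\OO\cR\times_\OO\cR\too\cD_2,\qquad(r_0,r_1,r_2)\longmapsto(\delta(r_1,r_2),\delta(r_0,r_1))
\]
is surjective, and its composite with $c$ is $\delta(r_0,r_2)$. So $c$ is a morphism of $A$-algebras. By Lemma~\ref{lem:points}(2) it induces a group homomorphism $c:H(\cD)\times_{s,t}H(\cD)\to H(\cD)$. The identities $c(z',s(z'))=z'$ and $c(t(z),z)=z$ hold in $\cD$, hence in $H(\cD)$. Therefore
\[
c(l\,t(z),z)=c(l,1)\,c(t(z),z)=lz .
\]
Evaluating $f$ gives $f(lz)=f(l\,t(z))+f(z)-f(t(z))$. Now take second components.
\end{proof}

\begin{prop}\label{prop:sheaf}
The ringed space $X=(H,\cO')$ is a flat $A'$-scheme, and $X_A=H$.
\end{prop}

\begin{proof}
Let $U$ be affine and $f\in\cO_H(U)$. For an affine scheme $T$ over $U_k$, let $P_f(T)$ be the set of morphisms $F:E\times_GT\to\cR$ satisfying \eqref{eq:functions2}. This is an fppf sheaf over $U_k$, on which $\cJ$ acts by addition.

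Suppose that $T\to G$ lifts to $e\in E(T)$. We claim that $F\mapsto F(e)$ is a bijection from $P_f(T)$ onto the set of $r\in\cR(T)$ lifting $f(\varphi(e))$. Given $r$, the only candidate is
\[
F(\iota(l)e)=r+\Delta f(l\varphi(e)).
\]
Let us check \eqref{eq:functions2} at the point $e'=\iota(l)e$. Put $z=l\varphi(e)$, so that $t(z)=\varphi(e')$ by (E1). Then $\overline{F(e')}=t(f(z))=f(\varphi(e'))$. Moreover Lemma~\ref{lem:cocycle} gives
\[
F(\iota(l')e')-F(e')=\Delta f(l'z)-\Delta f(z)=\Delta f(l'\varphi(e')).
\]
This proves the claim. Since $E\to G$ and $\cR\to\bR$ are surjective, $P_f$ is a $\cJ$-torsor.

By (R3) the sheaf $\cJ$ is quasi-coherent. Hence $P_f$ has a section over the affine scheme $U_k$, and $P_0(U_k)=J\otimes_k\cO_G(U)$. We obtain an exact sequence
\[
0\too J\otimes_k\cO_G\too\cO'\too\cO_H\too0 .
\]
Its kernel is a quasi-coherent ideal of square zero, so $X$ is a scheme \cite[Tag~05YV]{SP}. For $j\in J$, the product $j\cdot(f,F)$ is the section $j\otimes f_k$ of the kernel. It follows that the kernel is $J\cO'$, so that $X_A=H$, and that $J\otimes_{A'}\cO'\to J\cO'$ is bijective. As $H$ is flat over $A$, the local criterion \cite[Theorem~22.3]{Ma86} shows that $X$ is flat over $A'$.
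\end{proof}

\subsection{The group law}

\begin{prop}\label{prop:extension}
The scheme $X$ has a group structure for which $X\in\Gr(\cR)$ and the $\cR$-extension of $X$ is isomorphic to $(H,E)$.
\end{prop}

\begin{proof}
A point $e\in E(R)$ above an affine open $U$ defines a morphism of $A'$-algebras $\cO'(U)\to\cR(R)$, $(f,F)\mapsto F(e)$. These glue to a morphism $\ev:E\to X(\cR)$ over $G$, and \eqref{eq:functions} says that
\begin{equation}\label{eq:ev}
\delta(\ev e_0,\ev e_1)=\delta_E(e_0,e_1).
\end{equation}
Fix a point $e$ of $E$. The map $\delta_E(e,-)$ identifies the fibre of $E\to G$ through $e$ with $L(H)\varphi(e)$. By \eqref{eq:diff}, the map $\delta(\ev e,-)$ identifies the corresponding fibre of $X(\cR)\to G$ with the same sheaf. So $\ev$ is an isomorphism on these fibres. As $E\to G$ is surjective, $\ev$ is an isomorphism. In particular $X$ is $\cR$-rigid, and so are its finite powers.

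Identify $X(\cR)$ with $E$. Since $\pi$ and $\delta_E$ are homomorphisms, the multiplications of $H$ and $E$ form a pair as in Proposition~\ref{prop:morphisms}. The same is true of the inversions and of the units. We obtain morphisms $X\times X\to X$, $X\to X$ and $\Spec A'\to X$. They satisfy the group axioms by the injectivity in that proposition. By \eqref{eq:mor} and \eqref{eq:ev}, the pair $(\mathrm{id}_H,\ev)$ is an isomorphism of $\cR$-extensions.
\end{proof}

\section{The equivalence}\label{s:equivalence}

We now assemble the proof of Theorem~\ref{thm1}.

\subsection{Equivalence and exactness}

\para{Proof of Theorem~\ref{thm1}(1)}
The functor is defined by Proposition~\ref{prop:restriction} and is essentially surjective by Proposition~\ref{prop:extension}. By \eqref{eq:mor} and Proposition~\ref{prop:morphisms}, a morphism between the $\cR$-extensions of $\sG$ and $\sG'$ comes from a unique morphism of schemes $g:\sG\to\sG'$. The same proposition, applied to $\sG\times\sG$, shows that $g$ is a homomorphism. So the functor is fully faithful. The last assertion holds for any flat scheme over a square-zero thickening.

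\para{Proof of Theorem~\ref{thm1}(2) and (3)}\label{exactness}
For (3) we take the realization of Proposition~\ref{prop:universal}. The groups in question are $\cR$-rigid by Lemma~\ref{lem:smooth} and Proposition~\ref{prop:universal} respectively, so (1) gives the equivalences.

Let $1\to\sG_1\to\sG_2\to\sG_3\to1$ be an exact sequence of such groups. It remains exact over $A$, and $\sG_1(\cR)$ is the kernel of $\sG_2(\cR)\to\sG_3(\cR)$. This last map is surjective, because $\sG_{2,k}\to\sG_{3,k}$ is surjective and $\cR$ lifts $\sG_2\to\sG_3$.

Conversely, suppose that $\sG_1\to\sG_2\to\sG_3$ gives a short exact sequence of $\cR$-extensions. The composite is trivial by faithfulness. The map $\sG_2\to\sG_3$ is faithfully flat by the fibrewise criterion. The map from $\sG_1$ to its kernel is a morphism of flat schemes which is an isomorphism modulo $J$, hence an isomorphism. This argument applies to any realization.

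\subsection{The linear structure}

\para{Proof of Theorem~\ref{thm1}(4)}
Here $\bR=\OO$, $\cD=\cR$ and $s=t$. So $H=G$, $L(G)=\Lie(G,I)$ and $\varphi=\pi$. Condition (E1) is automatic, and (E2) says that $G$ acts on the kernel by the adjoint action. Weil restriction commutes with base change.

Base change along a linear map $I_1\to I_2$ yields a morphism of extensions which is the identity on $G$ and the natural map $\Lie(G,I_1)\to\Lie(G,I_2)$ on kernels. It therefore corresponds to pushout. This settles scalar multiples. The sum of two deformations $\sG_1,\sG_2$ of $G$ is obtained by gluing them to a deformation over $k[I\oplus I]=k[I]\times_kk[I]$, and then changing the base along the addition $I\oplus I\to I$; see \cite[\S1.2]{RT19}. By Lemma~\ref{lem:points}(2), the glued group has Weil restriction $h_*\sG_1\times_Gh_*\sG_2$. Its pushout along the addition is the Baer sum. \qed

\section{Non-smooth groups over Artin rings}\label{s:artin}

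In this section $k$ is a field of characteristic $p>0$, with algebraic closure $\bar k$. The letters $B$, $B^+$ denote finite local $k$-algebras with residue field $k$, and $\fn$, $\fn^+$ are their maximal ideals.

\subsection{Solving inseparable equations}

Consider the equation $y^p=tz+ty$, with a parameter $z$. Successive approximation leads to the series
\[
y=\sum_{i\ge1}t^{1/p+\dots+1/p^i}z^{1/p^i},
\]
of a kind familiar from Abhyankar's note \cite{Ab56}. The exponents of $t$ are bounded, so working modulo a high power of $t$ does not make the sum finite. We shall instead treat the coefficients as indeterminates and truncate the sum by force. The point is that a late enough truncation imposes no relation on the base ring.

\begin{lemma}\label{lem:puiseux}
Let $q_1,\dots,q_d$ be powers of $p$. Let $h_1,\dots,h_d$ be polynomials in $z=(z_1,\dots,z_a)$ and $y=(y_1,\dots,y_d)$, with coefficients in $\fn$. There exist a $B$-algebra $B^+$ and a power $Q$ of $p$ such that:
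\begin{itemize}
\item[\rm (1)] there is a $B$-linear map $\tau:B^+\to B$ with $\tau(1)=1$ and $\tau(\fn^+)\subset\fn$;
\item[\rm (2)] the system $y_i^{q_i}=h_i(z,y)$ has a solution with all $y_i\in\fn^+\otimes_kk[z^{1/Q}]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M=\mathbb N[1/p]^a$. For a finite subset $\Lambda\subset M$, take indeterminates $b_{i,\lambda}$ ($1\le i\le d$, $\lambda\in\Lambda$) and write
\[
y_i^\Lambda=\sum_{\lambda\in\Lambda}b_{i,\lambda}z^\lambda,\qquad
h_i(z,y^\Lambda)=\sum_{\lambda\in M}h^\Lambda_{i,\lambda}\,z^{q_i\lambda}.
\]
The second expansion makes sense because multiplication by $q_i$ is bijective on $M$. The $h^\Lambda_{i,\lambda}$ are polynomials in the $b$'s with coefficients in $\fn$, and almost all are zero. Define finite sets
\[
\Lambda_0=\emptyset,\qquad\Lambda_{n+1}=\Lambda_n\cup\{\lambda:h^{\Lambda_n}_{i,\lambda}\ne0\text{ for some }i\}.
\]
Choose $N\ge1$ with $\fn^N=0$. Put $\Lambda=\Lambda_N$, $h_{i,\lambda}=h^\Lambda_{i,\lambda}$ and $P=B[b_{i,\lambda}:\lambda\in\Lambda]$. For $0\le n<N$, let $\fa_n\subset P$ be the ideal generated by the $b_{i,\lambda}$ with $\lambda\notin\Lambda_n$. Put $\fa_{-1}=P$. These ideals decrease, and
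\begin{equation}\label{eq:level}
h_{i,\lambda}\in\fn\fa_n\qquad\text{for }-1\le n<N\text{ and }\lambda\in M\setminus\Lambda_{n+1}.
\end{equation}
This is clear for $n=-1$. For $n\ge0$, setting the generators of $\fa_n$ equal to zero turns $h_{i,\lambda}$ into $h^{\Lambda_n}_{i,\lambda}=0$, so every monomial of $h_{i,\lambda}$ lies in $\fa_n$.

Consider the ring
\[
S=P/(b_{i,\lambda}^{q_i}-h_{i,\lambda}\ :\ 1\le i\le d,\ \lambda\in\Lambda).
\]
Modulo $\fn$ its relations form the regular sequence $(b_{i,\lambda}^{q_i})$. So $S$ is local and flat over $B$. The \emph{reduced} monomials, those of degree less than $q_i$ in each $b_{i,\lambda}$, form a basis. Let $\tau:P\to S\to B$ take the coefficient of $1$ in this basis. We claim that
\begin{equation}\label{eq:tau}
\tau(\fa_n)\subset\fn^{n+1}\qquad(-1\le n<N).
\end{equation}
This is trivial for $n=-1$. Let $n\ge0$, and let $w$ be a monomial in $\fa_n$. If $w$ is reduced then $\tau(w)=0$, since $w\neq1$. Otherwise write $w=b_{i,\lambda}^{q_i}w'$, so that $\tau(w)=\tau(h_{i,\lambda}w')$. If $\lambda\notin\Lambda_n$, then $h_{i,\lambda}\in\fn\fa_{n-1}$ by \eqref{eq:level}. If $\lambda\in\Lambda_n$, then $w'\in\fa_n\subset\fa_{n-1}$. In both cases $h_{i,\lambda}w'\in\fn\fa_{n-1}$, and \eqref{eq:tau} follows by induction.

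Let $B^+$ be the quotient of $S$ by the $h_{i,\lambda}$ with $\lambda\notin\Lambda$. These elements lie in the ideal $\fa_{N-1}$ by \eqref{eq:level}, and $\tau$ vanishes on that ideal by \eqref{eq:tau}. So $\tau$ factors through $B^+$, which is in particular nonzero. The maximal ideal $\fn^+$ is the image of $\fn+\fa_0$, whence (1). Finally, in $B^+[z^{1/Q}]$ for large $Q$ we have
\[
(y_i^\Lambda)^{q_i}=\sum_{\lambda\in\Lambda}b_{i,\lambda}^{q_i}z^{q_i\lambda}
=\sum_{\lambda\in M}h_{i,\lambda}z^{q_i\lambda}=h_i(z,y^\Lambda).\qedhere
\]
\end{proof}

Fix a tuple $\mathbf q=(q_1,\dots,q_d)$ of powers of $p$, each at least $p$. Call a polynomial in $y_1,\dots,y_d$ \emph{reduced} if it has degree less than $q_i$ in each $y_i$. We say that $B\to B^+$ \emph{solves $\mathbf q$} if the following holds: for every $k$-algebra $R$ and all reduced polynomials $h_i$ with coefficients in $\fn\otimes_kR$, the system $y_i^{q_i}=h_i(y)$ has a solution in $\fn^+\otimes_kR'$ for some finite free, faithfully flat $R$-algebra $R'$. This property passes to nonzero quotients of $B^+$.

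\begin{corollary}\label{cor:solves}
Given $B$ and $n$, there is a $B$-algebra $B^+$ satisfying Lemma~\ref{lem:puiseux}(1) which solves every $\mathbf q$ with $q_1\cdots q_d\le n$.
\end{corollary}

\begin{proof}
Let $(t_\beta)$ be a $k$-basis of $\fn$. For each $\mathbf q$, take the generic system $h_i=\sum_{\beta,\gamma}t_\beta z_{i,\beta,\gamma}y^\gamma$, where $y^\gamma$ runs over the reduced monomials. Apply Lemma~\ref{lem:puiseux} to the union of these finitely many systems, written in disjoint sets of variables. A system over $R$ comes from a generic one by a map $k[z]\to R$, and we take $R'=R\otimes_{k[z]}k[z^{1/Q}]$.
\end{proof}

\subsection{Lifting points of non-smooth groups}

Let $G$ be an lfp $k$-group scheme. By the structure theorem of Dieudonn\'e and Cartier \cite[VII$_{\rm B}$, \S5]{SGA3}, the completed local ring of $G_{\bar k}$ at the unit has the form
\[
\bar k[[v_1,\dots,v_c,x_1,\dots,x_d]]/(x_1^{q_1},\dots,x_d^{q_d}),
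\]
where the $q_i\ge p$ are powers of $p$. We call $\mathbf q$ the \emph{type} of $G$, and of any group with special fibre $G$. The multiplicity is $q_1\cdots q_d$.

\begin{lemma}\label{lem:criterion}
Let $f:P\to Q$ be a homomorphism of lfp $k$-group schemes. Assume that every point of $Q$ with values in a finite local $\bar k$-algebra $R$ lifts to $P$ over some finite flat local $R$-algebra. Then $f$ is faithfully flat, hence surjective as a map of sheaves.
\end{lemma}

\begin{proof}
We may assume $k=\bar k$. Then $f$ is surjective on $k$-points. The identity components $P^0$ and $Q^0$ are of finite type, so $P^0$ is faithfully flat over a closed subgroup scheme $Q'\subset Q^0$. Lift the tautological point of an infinitesimal neighbourhood of $1\in Q$. After translation by a $k$-point of $\ker f$, the lift lies in $P^0$. Hence $Q'$ contains all these neighbourhoods. It is therefore open, and $Q'=Q^0$. We conclude by translation.
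\end{proof}

For a $B$-scheme $X$, we abbreviate $\Res_{B/k}X$ to $\Res X$ and $\Res_{B^+/k}X_{B^+}$ to $\Res^+X$. If $X$ is lfp, these are lfp $k$-schemes by Lemma~\ref{lem:points}(3).

\begin{prop}\label{prop:lifting}
Let $\sG_1$ be a flat lfp $B$-group scheme with special fibre $G$. Assume that $B\to B^+$ solves its type.
\begin{itemize}
\item[\rm (1)] The map $\Res^+\sG_1\to G$ is surjective.
\item[\rm (2)] For every exact sequence $1\to\sG_1\to\sG_2\to\sG_3\to1$ of flat lfp $B$-group schemes, the image of $\Res\sG_3$ in $\Res^+\sG_3$ is contained in the image of $\Res^+\sG_2$.
\end{itemize}
\end{prop}

\begin{proof}
Let $R$ be a finite local $\bar k$-algebra and $C=B\otimes_kR$. Let $Y$ be a flat lfp $C$-scheme, and $y\in Y(R)$ a point such that $(Y_R,y)\simeq(G_R,1)$ as pointed schemes. We first show that $y$ lifts to $Y(B^+\otimes_kR')$ for some finite flat local $R$-algebra $R'$.

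Let $\widehat\cO$ be the completed local ring of $Y$ at $y$. It is flat over $C$, and
\[
\widehat\cO/\fn\widehat\cO\simeq R[[v,x]]/(x_i^{q_i}),
\]
with $y$ given by $v=x=0$. Lift the coordinates $v$ and $x$ to $\widehat\cO$. Since $\fn$ is nilpotent and $\widehat\cO$ is flat, the reduced monomials in $x$ form a basis of $\widehat\cO$ over $C[[v]]$. Therefore
\[
\widehat\cO=C[[v]][x]/(x_i^{q_i}-g_i(v,x)),
\]
where the $g_i$ are reduced polynomials in $x$ with coefficients in $\fn C[[v]]$. By assumption, the system $x_i^{q_i}=g_i(0,x)$ has a solution in $\fn^+\otimes_kR'$, and we may replace $R'$ by a local factor. Together with $v=0$, this solution is the required lift.

For (1), apply this to $Y=\sG_1\otimes_BC$ and any $y\in G(R)$, using translation by $y$. Then use Lemma~\ref{lem:criterion}.

For (2), let $Y$ be the fibre of $\sG_2$ above a point of $\sG_3(C)$. Then $Y_R$ is a $G_R$-torsor. It acquires a point after a finite flat local extension of $R$, by \cite[17.16.2]{EGA4}, and the first step applies. Lemma~\ref{lem:criterion} now shows that
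$\Res^+\sG_2\times_{\Res^+\sG_3}\Res\sG_3\to\Res\sG_3$ is surjective.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}\label{ss:proof2}

\para{Construction of the algebras $B_n$}
Assume (a). Put $B_0=A'/pA'$ and choose a coefficient field in it. Then $J$ embeds in $B_0$ and is killed by the maximal ideal. Suppose that $B=B_{n-1}$ has these two properties. Take $B^+$ as in Corollary~\ref{cor:solves}, and put $B_n=B^+/J\fn^+$. We have $\tau(J\fn^+)\subset J\fn=0$, so $\tau$ induces a retraction of $B_{n-1}\to B_n$. Hence this map is injective, and $B_n$ again has the two properties. So $B_n$ defines a Weil realization. Moreover $B_{n-1}\to B_n$ solves all types of multiplicity at most $n$, and (b) follows from Proposition~\ref{prop:lifting}(1).

Let $\cR$ be the Weil realization defined by $\bigcup B_n$. For lfp $X$ we have $X(\cR)=\varinjlim X(\cR_n)$. So every flat lfp group is $\cR$-rigid. By Proposition~\ref{prop:lifting}(2), applied for all large $n$, the functor $\sG\mapsto\sG(\cR)$ preserves short exact sequences. The equivalence reflects them by~\ref{exactness}. This proves the last assertion of the theorem.

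\para{The obstruction}
Clearly (b) implies (c). Suppose now that (a) fails, and choose $0\ne j\in J\cap pA'$. Let $\cR$ be a realization which is a scheme. Then $M=\mu_p(\cR)$ is a commutative $k$-group scheme killed by $p$. We show that $\pi:M\to\mu_p$ is trivial, so that (c) fails.

Every commutative $k$-group scheme has a functorial Verschiebung $\mathrm V$, with $\mathrm{VF}=p$ and $\mathrm{FV}=p$, where $\mathrm F$ is the relative Frobenius \cite[VII$_{\rm A}$, 4.3]{SGA3}. Let $x$ be a point of $\ker\mathrm F_M$. Then $x-1$ lies in the Frobenius kernel of the additive group of $\cR$. So $p(x-1)=0$, and hence $j(x-1)=0$. By (R3) we get $\rho(x)=1$. Thus $\pi$ is trivial on $\ker\mathrm F_M$.

Since $M$ is killed by $p$, the map $\mathrm V_M$ factors through $\ker\mathrm F_M$. Therefore $\mathrm V_{\mu_p}\circ\pi^{(p)}=\pi\circ\mathrm V_M$ is trivial. As $\mathrm V_{\mu_p}$ is an isomorphism, $\pi$ is trivial. \qed

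\section{Group schemes over $k[\eps]$ and $W_2(k)$}\label{s:two}

We end with the two simplest thickenings of a field $k$ of characteristic $p>0$.

\subsection{The dual numbers}

For a $k$-group scheme $G$, let $T_mG$ be the jet group $R\mapsto G(R[t]/t^{m+1})$.

\begin{prop}\label{prop:dual}
Let $q>1$ be a power of $p$, and map $k[\eps]$ to $B=k[t]/(t^{q+1})$ by $\eps\mapsto t^q$. Then $\sG\mapsto\Res_{B/k}\sG_B$ gives an equivalence between:
\begin{itemize}
\item flat lfp $k[\eps]$-group schemes whose type satisfies $q_i\le q$ for all $i$, and
\item extensions $1\to\ker(T_qG\to G)\to E\to G\to1$, where $G$ is an lfp $k$-group of such a type, endowed with a homomorphism $E\to T_{q-1}G$ over $G$ satisfying {\rm (E1)} and {\rm (E2)}.
\end{itemize}
No Weil realization of dimension less than $q+1$ makes all these groups rigid.
\end{prop}

\begin{proof}
Since $\eps t=0$, the systems to be solved have the form $y_i^{q_i}=\eps c_i$. A solution is $y_i=c_i^{1/q_i}t^{q/q_i}$. So the groups are rigid by Proposition~\ref{prop:lifting}(1), and Theorem~\ref{thm1}(1) applies. Here $G(\bR)=T_{q-1}G$. Proposition~\ref{prop:restriction}, applied to the constant deformation, identifies $L(G)$ with $\ker(T_qG\to G)$.

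Now let $k\oplus\fn$ define a finite Weil realization for which the group $x^q=\eps x$ is rigid. Over an fppf cover $R'$, the tautological point $a\ne0$ of $\alpha_q$ lifts to $a+y$ with $y\in\fn\otimes_kR'$. Then $y^q=\eps a\neq0$. So $\fn^q\ne0$, and $\dim_k\fn\ge q$.
\end{proof}

The base change in this proposition cannot be replaced by passing to the derived Weil restriction $\mathbf Rh_*\sG$, which is the functor $R\mapsto\sG(R[\eps])$ on simplicial commutative $k$-algebras.

\begin{prop}\label{prop:derived}
If $k$ is infinite, there are infinitely many pairwise non-isomorphic finite flat commutative $k[\eps]$-group schemes $\sG$ with special fibre $G=(\mathbb Z/p)^2\times\alpha_p$, for which the derived group schemes $\mathbf Rh_*\sG$ are all isomorphic over $G$.
\end{prop}

\begin{proof}
For $\lambda\in k\setminus\mathbb F_p$, view $V_\lambda=\mathbb F_p+\mathbb F_p\lambda\subset k$ as a constant group, and put
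\[
\sG_\lambda=\{(v,x)\in V_\lambda\times\mathbb G_a\ :\ x^p=\eps v\}.
\]
For an ordinary $k$-algebra $R$, a $p$-th power in $R[\eps]$ lies in $R$. So every $R[\eps]$-point has $v=0$, that is, it lies in the open subgroup $\alpha_p$. Passing to $\pi_0$ shows that the same holds for simplicial $R$. Thus $\mathbf Rh_*\sG_\lambda=\mathbf Rh_*\alpha_p$ over $G$, for every $\lambda$.

An isomorphism $\sG_\lambda\to\sG_\mu$ is given on $\alpha_p$ by $x\mapsto cx$, with $c\in k[\eps]^\times$. By equivariance, it maps the component of $v$ to the component of some $v'$ by $x\mapsto cx+b$, with $b\in k[\eps]$. Then $\eps v'=c^p\eps v+b^p$, where $b^p,c^p\in k$. Hence $V_\mu=c^pV_\lambda$, and in particular $c^{-p}\in V_\lambda$. For a given $\lambda$ this leaves finitely many $\mu$.
\end{proof}

\subsection{Witt vectors of length two}

Let $k$ be perfect, $A'=W_2(k)$ and $A=k$. Since $p(x_0,x_1)=(0,x_0^p)$, we have $m=1$ in~\ref{ex:greenberg}. Let us undo the Frobenius twist. Then $\cN$ becomes the kernel of $p$ on $W_2$, the sheaf $\bR$ becomes $\OO$, and the projection $G(\bR)\to G$ becomes $\mathrm F:G\to G^{(p)}$.

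The map $(s,t)$ sends $\cD=\OO\oplus\cN$ onto $\{(x,y)\in\OO^2:x^p=y^p\}$, with square-zero kernel $\mathrm VW_1$. So every smooth $k$-group scheme $G$, liftable or not, has a canonical $G$-equivariant extension
\[
1\too\Lie(G)^{(p)}\too L(G)\stackrel{\partial}{\too}\ker\mathrm F_G\too1 .
\]

\begin{corollary}
The Greenberg functor is an equivalence from the category of smooth $W_2(k)$-group schemes to the category of triples $(G,E,\iota)$. Here $G$ is a smooth $k$-group scheme, $E$ is an extension of $G$ by $\Lie(G)^{(p)}$, and $\iota:L(G)\isomto E\times_G\ker\mathrm F_G$ is an $E$-equivariant isomorphism of extensions. The group $E$ acts on the source through $G$ and on the target by conjugation.
\end{corollary}

\begin{proof}
After untwisting, an $\cR$-extension is an extension $E$ of $G^{(p)}$ by $L(G)$, with a homomorphism $\varphi:E\to G$ over $G^{(p)}$ satisfying (E1) and (E2). As $G$ is smooth, $G^{(p)}=G/\ker\mathrm F_G$. So (E1) shows that $\varphi$ is surjective with kernel $\ker\partial=\Lie(G)^{(p)}$, and that $\iota$ identifies $L(G)$ with $\varphi^{-1}(\ker\mathrm F_G)$. Condition (E2) is the equivariance. Conversely a triple gives an $\cR$-extension with $\pi=\mathrm F\circ\varphi$. Now apply Theorem~\ref{thm1}(2).
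\end{proof}

\end{document}
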